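\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Dbar}{\overline{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{A Direct Proof of the Weighted $L^p$ Estimates for the Szeg\H{o} and Bergman Projections on Strongly Pseudoconvex $C^2$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wagner and Wick proved weighted $L^p$ estimates on bounded strongly pseudoconvex domains: for the Szeg\H{o} projection with $A_p$ weights when the boundary is $C^2$, and for the Bergman projection with $B_p$ weights when it is $C^4$. We give a short proof of both theorems which uses no singular integral theory and does not assume the unweighted estimates. It needs only a $C^2$ boundary in both cases.
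\end{abstract}

\section{Introduction}

\subsection{The Problem}

Let $D=\{\rho<0\}$ be a bounded domain in $\mathbb{C}^n$, where $\rho$ is $C^2$ and strictly plurisubharmonic near $\Dbar$, and $\nabla\rho\ne0$ on the boundary $bD$. Write $\mu$ for surface measure, $V$ for volume, and $A(D)$ for the functions holomorphic in $D$ and continuous on $\Dbar$. The Szeg\H{o} projection $\cS$ is the orthogonal projection of $L^2(bD)$ onto the closure $H^2(bD)$ of $A(D)$. The Bergman projection $\cB$ is the orthogonal projection of $L^2(D)$ onto its holomorphic subspace $A^2(D)$. We ask for bounds on these operators in the weighted spaces $L^p_\sigma$.

On smooth domains one can estimate the kernels, as Phong and Stein did in the unweighted case \cite{PS}. Weighted bounds for $\cB$ go back to B\'ekoll\'e and Bonami \cite{BB} on the ball, and were extended to smooth domains by Huo, Wagner and Wick \cite{HWW}. On $C^2$ domains such kernel estimates are unavailable. There the unweighted theorems are due to Lanzani and Stein \cite{LS12,LS17}. Wagner and Wick \cite{WW} proved the weighted theorem for $\cS$ on $C^2$ domains, and for $\cB$ on $C^4$ domains. Duong, Lanzani, Li and Wick \cite{DLLW} later made the bound for $\cS$ quantitative.

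The proofs for $\cS$ in \cite{LS17,WW,DLLW} share one scheme. A family of non-orthogonal projections $\mathcal{C}_\eps$ is constructed and shown to be bounded by the $T(1)$ theorem. Further applications of that theorem, with a commutator estimate, show that a truncation of $\mathcal{C}_\eps^*-\mathcal{C}_\eps$ has small norm. An operator equation of Kerzman and Stein \cite{KS} is then partially inverted. The weighted versions add weighted Calder\'on--Zygmund theory and extrapolation, and \cite{WW} also uses the factorization of weights and the unweighted theorem. The proof below uses none of these steps.

\subsection{Statement of Main Results}

Put $a\cdot b=\sum_j a_jb_j$, and regard $\partial\rho$ as the vector $(\partial\rho/\partial z_j)_j$. For $z,w\in\Dbar$ let
\[
d(z,w)=|z-w|^2+|\partial\rho(z)\cdot(z-w)|+|\partial\rho(w)\cdot(z-w)|.
\]
For $\zeta\in bD$ and $r>0$ define the \emph{ball} and the \emph{tent}
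\[
B(\zeta,r)=\{w\in bD:d(w,\zeta)<r\},\qquad T(\zeta,r)=\{w\in D:d(w,\zeta)<r\}.
\]
Let $\avg{h}_E$ be the mean of $h$ over a ball or tent $E$, taken with respect to $\mu$ or $V$. For $1<p<\infty$ and a weight $\sigma$, put $\sigma'=\sigma^{-1/(p-1)}$. A weight on $bD$ is in $A_p$ if $\avg{\sigma}_E\avg{\sigma'}_E^{p-1}$ is bounded over all balls. A weight on $D$ is in $B_p$ if the same quantity is bounded over all tents.

These are the classes of \cite{WW}. The boundary quasi-metric used there is comparable to $d^{1/2}$, and the interior one is comparable to $d$ near $bD$. The $B_p$ condition is imposed there on interior balls that reach the boundary. Each such ball lies in a tent of comparable volume, and conversely.

\begin{theorem}\label{thm:S}
Let $D$ be bounded and strongly pseudoconvex with $C^2$ boundary. If $1<p<\infty$ and $\sigma\in A_p$, then $\cS$ extends to a bounded operator on $L^p_\sigma(bD)$.
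\end{theorem}

\begin{theorem}\label{thm:B}
Let $D$ be bounded and strongly pseudoconvex with $C^2$ boundary. If $1<p<\infty$ and $\sigma\in B_p$, then $\cB$ extends to a bounded operator on $L^p_\sigma(D)$.
\end{theorem}

Theorem \ref{thm:S} is \cite[Theorem 1.1]{WW}. Theorem \ref{thm:B} is \cite[Theorem 1.2]{WW} with $C^4$ lowered to $C^2$; we know of no earlier proof in this generality. Taking $\sigma=1$ reproves the $L^p$ boundedness of $\cS$ and $\cB$ from \cite{LS12,LS17}. We do not address the supplementary results of \cite{WW} about its auxiliary operators, or the dependence on the weight studied in \cite{DLLW}.

\subsection{An Outline of the Proof}

We estimate the function $u=\cS f$ or $u=\cB f$ directly, using only that $u$ is holomorphic and that $u-f$ is orthogonal to holomorphic functions. At a point $z\in D$, the Cauchy--Fantappi\`e formula expresses $\cB f(z)$ and $\nabla\cS f(z)$ as absolutely convergent integrals of $u$. Up to a small error, the kernel is the conjugate of a holomorphic function, so $u$ may be replaced by $f$ in the integral. This gives a pointwise inequality, Proposition \ref{prop:interior}, which is all the complex analysis needed for $\cB$.

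For $\cS$ we must also pass from the interior to the boundary. If $f$ vanishes on a ball, then $u$ agrees there with a function orthogonal to $H^2(bD)$. An energy estimate turns this into a bound for the mean oscillation of $u$ (Proposition \ref{prop:osc}), and a good-$\lambda$ argument finishes the proof.

Several ideas are borrowed. The near symmetry of the kernel and its correction by a $\dbar$ problem come from Kerzman and Stein \cite{KS} and Ligocka \cite{Lig}. Lemmas \ref{lem:levi} and \ref{lem:solid} and Proposition \ref{prop:interior} are variants of arguments in \cite{LS12}, with the second derivatives of $\rho$ frozen instead of smoothed. Freezing coefficients and absorbing a small multiple of the maximal function is the method of Caffarelli and Peral \cite{CP} and Krylov \cite{Kr} for elliptic equations. It rests on the good-$\lambda$ argument of Fefferman and Stein \cite{FS}. Lemma \ref{lem:layer} is a commutator estimate of div-curl type, in the spirit of \cite{CLMS}. The step that replaces the $T(1)$ theorem is Proposition \ref{prop:osc}.

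Section \ref{sec:S} treats $\cS$ and contains the material common to both theorems. Section \ref{sec:B} treats $\cB$. Implicit constants may depend on $\rho$, on exponents and on the weight. Dependence on the small parameters $\eps$ and $\theta$ is always displayed, and $\|\cdot\|_q$ denotes an unweighted norm.

\section{The Szeg\H{o} Projection}\label{sec:S}

\subsection{Background and Setup}

Since $\partial\rho$ is Lipschitz, comparing the three terms of $d$ one at a time gives
\begin{equation}\label{eq:holder}
|d(z,\zeta)-d(w,\zeta)|\lesssim d(z,w)+d(z,w)^{1/2}d(w,\zeta)^{1/2}.
\end{equation}
In particular $d$ is a quasi-metric. Let $\nu(\zeta)\in\mathbb{C}^n$ be the outer unit normal at $\zeta\in bD$. In unitary coordinates centered at $\zeta$ with first axis $\nu(\zeta)$, we have $d(z,\zeta)\approx|z_1|+|z|^2$, and $bD$ is locally a graph on which $\re z_1=O(|z|^2)$. Hence, for $r$ in any bounded range,
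\[
\mu(B(\zeta,r))\approx r^n,\qquad V(T(\zeta,r))\approx r^{n+1}.
\]
For $B=B(\zeta,r)$ put $[h]_B=\sup_{R\ge r}\avg{|h|}_{B(\zeta,R)}$. Then $\|h\|_1\lesssim[h]_B$, and summing over dyadic shells gives
\begin{equation}\label{eq:tail}
\int_{bD}\frac{|h(w)|\,d\mu(w)}{(R+d(\zeta,w))^{n+\alpha}}\lesssim R^{-\alpha}[h]_B\qquad(R\ge r,\ \alpha>0).
\end{equation}

We quote three classical results.

\begin{enumerate}
\item[(A)] \emph{The Cauchy--Fantappi\`e formula} \cite[Chapter IV]{R}. Let $\Omega$ be a bounded $C^2$ domain and $z\in\Omega$. Let $G=\sum G_j\,dw_j$ be $C^1$ near $b\Omega$, with $G(w)\cdot(w-z)\neq0$ on $b\Omega$. Then for $u\in A(\Omega)$,
\[
u(z)=\frac1{(2\pi i)^n}\int_{b\Omega}u(w)\,\frac{G\wedge(\dbar G)^{n-1}}{(G(w)\cdot(w-z))^n}.
\]
\item[(B)] \emph{H\"ormander's theorem} \cite{H}. On a bounded pseudoconvex open set, a $\dbar$-closed $(0,1)$-form $\alpha\in L^2$ equals $\dbar b$ for some $b$ with $\|b\|_2\lesssim\|\alpha\|_2$. If $\alpha$ is smooth and bounded, interior regularity shows that $b$ is smooth and that $|b|\lesssim\|\alpha\|_\infty$ on each compact subset.
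\item[(C)] \emph{Maximal functions and weights} \cite{CW}, \cite[Chapter I]{ST}. The Vitali covering lemma holds for $d$. The operator $Mh(x)=\sup_{B\ni x}\avg{|h|}_B$ is of weak type $(1,1)$, and $|h|\le Mh$ almost everywhere. If $\sigma\in A_p$, then $M$ is bounded on $L^p_\sigma$, and $\sigma\in A_{p/q}$ for all $q>1$ close to $1$. Moreover $\sigma\,d\mu$ is doubling, and for some $\delta>0$ we have $\sigma(E)/\sigma(B)\lesssim(\mu(E)/\mu(B))^\delta$ whenever $E\subset B$.
\end{enumerate}

For $\zeta\in\Dbar$ let $A_\zeta$ be the matrix $(\partial^2\rho/\partial z_j\partial z_k)(\zeta)$. The Levi polynomial with coefficients frozen at $\zeta$ is
\[
\ell_\zeta(w,z)=-\rho(w)+\partial\rho(w)\cdot(w-z)-\tfrac12A_\zeta(w-z)\cdot(w-z).
\]
It is holomorphic in $z$ and $C^1$ in $w$. Let $\omega$ be the modulus of continuity of the second derivatives of $\rho$ near $\Dbar$.

\begin{lemma}\label{lem:levi}
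There are $c,c_0>0$ such that, for $\zeta\in\Dbar$ and $|z-\zeta|,|w-\zeta|\le3c$,
\begin{align}
2\re\ell_\zeta(w,z)&\ge-\rho(w)-\rho(z)+c_0|w-z|^2,\label{eq:pos}\\
|\ell_\zeta(w,z)-\overline{\ell_\zeta(z,w)}|&\lesssim\omega(|w-\zeta|+|z-\zeta|)\,|w-z|^2.\label{eq:sym}
\end{align}
\end{lemma}

\begin{proof}
Put $h=z-w$ and $Q=A_\zeta h\cdot h$, and let $L\gtrsim|h|^2$ be the Levi form of $\rho$ at $\zeta$ applied to $h$. Modulo errors bounded by the right side of \eqref{eq:sym}, Taylor's formula gives
\[
\rho(z)\equiv\rho(w)+2\re(\partial\rho(w)\cdot h)+\re Q+L,\qquad
\partial\rho(z)\cdot h\equiv\partial\rho(w)\cdot h+Q+L.
\]
Substitute these into $\ell_\zeta(w,z)=-\rho(w)-\partial\rho(w)\cdot h-Q/2$ and $\ell_\zeta(z,w)=-\rho(z)+\partial\rho(z)\cdot h-Q/2$. We get $2\re\ell_\zeta(w,z)\equiv-\rho(w)-\rho(z)+L$ and $\ell_\zeta(z,w)\equiv\overline{\ell_\zeta(w,z)}$. Now take $c$ small.
\end{proof}

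We take $c$ so small that, for $\zeta\in bD$, the derivative of $\rho$ in the direction $\nu(\zeta)$ is $\gtrsim1$ within distance $3c$ of $\zeta$. Let $0\le\chi\le1$ be a smooth function of $w-z$, equal to $1$ for $|w-z|\le c$ and to $0$ for $|w-z|\ge2c$. Define
\begin{gather*}
G_\zeta(w,z)=\chi\,\big(\partial\rho(w)-\tfrac12A_\zeta(w-z)\big)+(1-\chi)(\overline w-\overline z),\\
g_\zeta(w,z)=G_\zeta(w,z)\cdot(w-z)-\rho(w),\qquad
\Delta(z,w)=|\rho(z)|+|\rho(w)|+d(z,w).
\end{gather*}
Thus $g_\zeta=\ell_\zeta$ when $|w-z|\le c$. For $\zeta,z,w\in\Dbar$ with $|z-\zeta|\le c$, we have
\begin{equation}\label{eq:size}
\re g_\zeta(w,z)\gtrsim|\rho(z)|+|\rho(w)|+|w-z|^2,\qquad |g_\zeta(w,z)|\approx\Delta(z,w).
\end{equation}
The first estimate follows from \eqref{eq:pos}. It implies the second, because $g_\zeta=\partial\rho(w)\cdot(w-z)+O(|\rho(w)|+|w-z|^2)$.

Identify $G_\zeta$ with a $(1,0)$-form in $w$. By (A), for $u\in A(D)$ and $z\in D$ with $|z-\zeta|<c$,
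\[
u(z)=\int_{bD}\frac{N_\zeta(w,z)}{g_\zeta(w,z)^n}\,u(w)\,d\mu(w),\qquad
N_\zeta\,d\mu=\frac{G_\zeta\wedge(\dbar_wG_\zeta)^{n-1}}{(2\pi i)^n}\bigg|_{bD}.
\]
By density, each $u\in H^2(bD)$ has a holomorphic extension to $D$ given by the same formula, which we also call $u$. Apply $\partial_\xi=\sum\xi_j\,\partial/\partial z_j$ with $\zeta$ held fixed:
\begin{equation}\label{eq:deriv}
\partial_\xi u(z)=\int_{bD}\frac{N_{\zeta,\xi}(w,z)}{g_\zeta(w,z)^{n+1}}\,u(w)\,d\mu(w),\qquad
N_{\zeta,\xi}=g_\zeta\,\partial_\xi N_\zeta-nN_\zeta\,\partial_\xi g_\zeta.
\end{equation}
The numerator is continuous in all its variables, and holomorphic in $z$ for $|w-z|<c$. Since $\partial_\xi g_\zeta=-\partial\rho(w)\cdot\xi+O(|\xi||w-z|)$, it satisfies
\begin{equation}\label{eq:num}
|N_{\zeta,\xi}(w,z)|\lesssim|\partial\rho(w)\cdot\xi|+|\xi|\,\Delta(z,w)^{1/2}.
\end{equation}

The next lemma supplies holomorphic test functions.

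\begin{lemma}\label{lem:peak}
There is $s_0\in(0,c/4)$ with the following property. Let $\zeta,a\in\Dbar$ with $|a-\zeta|\le c$, let $\tau\in\mathbb{C}^n$ with $|\tau|\le s_0$, and let $R$ be holomorphic on $U=\{z:|z-a|<c/2\}$ with $|R|\lesssim1$. Suppose that $\ell_\zeta(a,z-\tau)\ne0$ for $z\in U\cap\Dbar$, and put
\[
h(z)=\one_U(z)\,R(z)\,\ell_\zeta(a,z-\tau)^{-n-1}.
\]
Then there is $H\in A(D)$ with $|H-h|\lesssim1$ on $\Dbar$.
\end{lemma}

\begin{proof}
For small $s_0$, the set $D'=\{\rho<s_0\}$ is a bounded pseudoconvex neighborhood of $\Dbar$. Also, by \eqref{eq:pos}, $\re\ell_\zeta(a,z-\tau)\gtrsim1$ on $W=\{z\in D'\cap U:|z-a|>c/4\}$. So $h$ is holomorphic on $W$ with $|h|\lesssim1$ there. Take $\chi_1\in C_c^\infty(U)$ equal to $1$ for $|z-a|\le c/3$. The form $h\,\dbar\chi_1$ is smooth, bounded and $\dbar$-closed on $D'$. By (B) it equals $\dbar b$, with $|b|\lesssim1$ on $\Dbar$. Put $H=\chi_1h-b$.
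\end{proof}

\subsection{The Main Term}

The following estimate serves both projections. Let $(X,m,\mathcal P)$ be either $(bD,\mu,\cS)$ or $(D,V,\cB)$, and put
\[
\Gamma_mh(z)=\int_X\frac{|h(w)|}{\Delta(z,w)^{n+1}}\,dm(w)\qquad(z\in D).
\]

\begin{proposition}\label{prop:interior}
Let $N$ be continuous on $\overline X\times\Dbar$, and let $\eps>0$. If $f\in L^2(m)$, $u=\mathcal Pf$ and $z\in D$, then
\[
\left|\int_X\frac{N(w,z)}{g_z(w,z)^{n+1}}\,u(w)\,dm(w)\right|\le C\,\Gamma_mf(z)+\eps\,\Gamma_mu(z)+C_\eps\|u\|_1,
\]
with constants independent of $f$ and $z$.
\end{proposition}

\begin{proof}
For $w\in\Dbar$ with $|w-z|\le c$, both $g_z(w,z)$ and $\ell_z(z,w)$ have modulus $\approx\Delta(z,w)$, by \eqref{eq:size}. Lemma \ref{lem:peak}, with $\zeta=a=z$ and $\tau=0$, gives $H\in A(D)$ such that
\[
H(w)=\one_{\{|w-z|<c/2\}}\,\ell_z(z,w)^{-n-1}+O(1).
\]
Since $u-f$ is orthogonal to $H$,
\[
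\left|\int_Xu\overline H\,dm\right|=\left|\int_Xf\overline H\,dm\right|\lesssim\Gamma_mf(z).
\]
Let $z^*$ be a point of $\overline X$ nearest to $z$. It now suffices to show that, for $w\in X$,
\[
\left|\frac{N(w,z)}{g_z(w,z)^{n+1}}-N(z^*,z)\overline{H(w)}\right|\le\frac{\eps}{\Delta(z,w)^{n+1}}+C_\eps.
\]
If $|w-z|\le\eta<c/2$, then $|w-z^*|\le2\eta$, and $|g_z(w,z)-\overline{\ell_z(z,w)}|\lesssim\omega(\eta)\Delta(z,w)$ by \eqref{eq:sym}. As $N$ is uniformly continuous, the inequality holds for these $w$ once $\eta=\eta(\eps)$ is small. If $|w-z|>\eta$, both terms on the left are $O(\eta^{-2n-2})$.
\end{proof}

Taking $\zeta=z$ in \eqref{eq:deriv}, with $\xi$ a coordinate vector, we obtain for $u=\cS f$
\begin{equation}\label{eq:grad}
|\nabla u(z)|\le C\,\Gamma_\mu f(z)+\eps\,\Gamma_\mu u(z)+C_\eps\|u\|_1\qquad(z\in D).
\end{equation}

For the next two lemmas, fix $0<\theta\le\theta_0$, where $\theta_0\le\min(s_0,1)$ is a small constant depending only on $\rho$. Fix a ball $B=B(\zeta,r)$ with $r\le\theta^2$, and put
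\[
z_s=z-s\,\nu(\zeta),\qquad t_0=\theta r,\qquad t_1=r/\theta\le\theta.
\]
If $z\in\Dbar$, $|z-\zeta|\le3c/4$ and $0<s\le\theta$, then $|z_s-\zeta|<c$, $\rho(z)-\rho(z_s)\approx s$ and $d(z_s,z)\lesssim s$. So $z_s\in D$, and if also $z,w\in bD$, then
\begin{equation}\label{eq:push}
\Delta(z_s,w)\approx s+d(z,w).
\end{equation}

We first show that $\cS f$ is nearly constant at depth $t_0$ below $B$.

\begin{lemma}\label{lem:inside}
If $f\in L^2(bD)$, $u=\cS f$ and $z\in B$, then
\[
|u(z_{t_0})-u(\zeta_{t_1})|\le C\theta^{1/2}[u]_B+C_\theta\big([f]_B+\|u\|_1\big).
\]
\end{lemma}

\begin{proof}
We move from $z_{t_0}$ down to $z_{t_1}$, and then across to $\zeta_{t_1}$.

For $t_0\le s\le t_1$, \eqref{eq:push} gives $\Delta(z_s,w)\gtrsim\theta(r+d(\zeta,w))$. Hence $\Gamma_\mu h(z_s)\lesssim\theta^{-n-1}r^{-1}[h]_B$ for every $h$, by \eqref{eq:tail}. Integrating \eqref{eq:grad} in $s$, with $\eps=\theta^{n+3}$, gives
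\[
|u(z_{t_0})-u(z_{t_1})|\le C\theta[u]_B+C_\theta\big([f]_B+\|u\|_1\big).
\]

Now put $\xi=z-\zeta$, so that $|\xi|^2+|\partial\rho(\zeta)\cdot\xi|<r$. Let $y$ lie on the segment from $\zeta_{t_1}$ to $z_{t_1}$. Taylor's formula at $\zeta$ gives $\rho(y)=-t_1(|\nabla\rho(\zeta)|+O(\theta))$, and $d(y,\zeta)\lesssim t_1$. So $y\in D$, and $\Delta(y,w)\approx t_1+d(\zeta,w)$ for $w\in bD$. Since $|\partial\rho(w)\cdot\xi|\lesssim r+r^{1/2}|w-\zeta|$, \eqref{eq:num} gives $|N_{\zeta,\xi}(w,y)|\lesssim r^{1/2}\Delta(y,w)^{1/2}$. By \eqref{eq:deriv} and \eqref{eq:tail},
\[
|\partial_\xi u(y)|\lesssim(r/t_1)^{1/2}[u]_B=\theta^{1/2}[u]_B.
\]
Thus $|u(z_{t_1})-u(\zeta_{t_1})|\lesssim\theta^{1/2}[u]_B$.
\end{proof}

\subsection{The Error Term}

It remains to compare $u(z)$ with $u(z_{t_0})$. We need only do so against functions orthogonal to $H^2(bD)$. On $bD$ define
\[
\phi(z)=\Big(1-\frac{d(z,\zeta)}r\Big)_+,\qquad\psi=\phi^{4n+4},\qquad\|h\|_\psi^2=\frac1{\mu(B)}\int_{bD}\psi|h|^2\,d\mu.
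\]

\begin{lemma}\label{lem:layer}
If $u\in H^2(bD)$ and $v\in L^2(bD)$ is orthogonal to $H^2(bD)$, then
\[
\frac1{\mu(B)}\left|\int_{bD}\psi(z)\big(u(z)-u(z_{t_0})\big)\overline{v(z)}\,d\mu(z)\right|\lesssim\theta^{1/4}\|u\|_\psi\|v\|_\psi+\theta\,[u]_B[v]_B.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $u\in H^2(bD)$, so we may assume $u\in A(D)$. With $\nu=\nu(\zeta)$, we have $u(z)-u(z_{t_0})=\int_0^{t_0}\partial_\nu u(z_s)\,ds$. By \eqref{eq:deriv},
\[
\partial_\nu u(z_s)=\int_{bD}K_s(z,w)u(w)\,d\mu(w),\qquad K_s(z,w)=\frac{N_{\zeta,\nu}(w,z_s)}{g_\zeta(w,z_s)^{n+1}},
\]
and $|K_s(z,w)|\lesssim(s+d(z,w))^{-n-1}$ by \eqref{eq:push}.

Let $w\in B$ and $U=\{z:|z-w|<c/2\}$, so that $B\subset U$. Lemma \ref{lem:peak}, with $a=w$ and $\tau=s\nu$, shows that $\one_UK_s(\cdot,w)$ differs from a function in $A(D)$ by $O(1)$. Therefore
\[
\left|\int_{U\cap bD}K_s(z,w)\overline{v(z)}\,d\mu(z)\right|\lesssim\|v\|_1.
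\]
So we may replace $\psi(z)$ by $\psi(z)-\psi(w)$ in the $z$-integral, at the cost of $\psi(w)\|v\|_1$. For $w\notin B$ this costs nothing, since $\psi(w)=0$. Hence
\begin{multline}\label{eq:comm}
\left|\int\psi(z)\,\partial_\nu u(z_s)\,\overline{v(z)}\,d\mu(z)\right|\\
\lesssim\iint\frac{|\psi(z)-\psi(w)|}{(s+d(z,w))^{n+1}}\,|u(w)||v(z)|\,d\mu(w)\,d\mu(z)+\mu(B)[u]_B[v]_B.
\end{multline}

Put $x=\min(d(z,w)/r,1)$. By \eqref{eq:holder}, $|\phi(z)-\phi(w)|\lesssim x^{1/2}$. If $\phi(z)$ and $\phi(w)$ are both at least $x^{1/4}$, they are comparable, and $|\psi(z)-\psi(w)|\lesssim x^{1/4}\sqrt{\psi(z)\psi(w)}$. Otherwise both are $O(x^{1/4})$, and $|\psi(z)-\psi(w)|\lesssim x^{n+1}$. In either case,
\[
\frac{|\psi(z)-\psi(w)|}{(s+d(z,w))^{n+1}}\lesssim\frac{\sqrt{\psi(z)\psi(w)}}{r^{1/4}(s+d(z,w))^{n+3/4}}+\frac{\one_B(z)+\one_B(w)}{(r+d(z,w))^{n+1}}.
\]
By \eqref{eq:tail} with $h=1$, the integral of $(s+d(z,w))^{-n-3/4}$ in either variable is $O(s^{-3/4})$. Use this and Cauchy--Schwarz on the first kernel, and \eqref{eq:tail} on the second. The right side of \eqref{eq:comm} is then at most a constant times
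\[
\mu(B)\big(r^{-1/4}s^{-3/4}\|u\|_\psi\|v\|_\psi+r^{-1}[u]_B[v]_B\big).
\]
Integrate over $0<s<\theta r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}

Write $\osc_Bu=\avg{|u-\avg{u}_B|}_B$. This is at most $2\avg{|u-a|}_B$ for any constant $a$.

\begin{proposition}\label{prop:osc}
Let $\eps>0$. If $f\in L^2(bD)$ vanishes on $B=B(\zeta,r)$ and $u=\cS f$, then
\[
\osc_{B(\zeta,r/2)}u\le\eps\,[u]_B+C_\eps\big([f]_B+\|u\|_1\big).
\]
\end{proposition}

\begin{proof}
We choose $\theta=\theta(\eps)$ at the end. If $r>\theta^2$, the left side is at most $C_\theta\|u\|_1$. So assume $r\le\theta^2$.

The function $e(z)=\nu(\zeta)\cdot\overline{\nu(z)}$ is orthogonal to $H^2(bD)$. Indeed, for $F\in A(D)$ the divergence theorem, applied on $\{\rho<-t\}$ with $t\downarrow0$, gives
\[
\int_{bD}F\nu_j\,d\mu=2\int_D\frac{\partial F}{\partial\overline z_j}\,dV=0.
\]
Also $|e|\le1$ on $bD$, and $|e-1|\lesssim r^{1/2}\le\theta$ on $B$. Put
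\[
a=\frac{\int\psi u\,d\mu}{\int\psi e\,d\mu},\qquad v=u-f-ae,\qquad Q=[u]_B+[f]_B.
\]
Then $v$ is orthogonal to $H^2(bD)$, $v=u-ae$ on $B$, and $\int\psi v\,d\mu=0$. Since $\psi\gtrsim1$ on $B(\zeta,r/2)$, we have $|a|\lesssim Q$. Hence $[v]_B\lesssim Q$ and $\|u\|_\psi\lesssim\|v\|_\psi+Q$.

For $z\in B$ write
\[
v(z)=\big(u(z)-u(z_{t_0})\big)+\big(u(z_{t_0})-u(\zeta_{t_1})\big)+a\big(1-e(z)\big)+\big(u(\zeta_{t_1})-a\big).
\]
Multiply by $\psi\overline v/\mu(B)$ and integrate. The last term is constant, so it drops out. Lemma \ref{lem:layer} bounds the first term and Lemma \ref{lem:inside} the second. With $E=C_\theta([f]_B+\|u\|_1)$, we obtain
\[
\|v\|_\psi^2\lesssim\theta^{1/4}\big(\|v\|_\psi+Q\big)\|v\|_\psi+\theta Q^2+\big(\theta^{1/2}Q+E\big)\|v\|_\psi.
\]
As $\|v\|_\psi$ is finite, for small $\theta$ this gives $\|v\|_\psi\lesssim\theta^{1/4}Q+E$. Finally $u-a=v+a(e-1)$ on $B$, so
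\[
\osc_{B(\zeta,r/2)}u\lesssim\|v\|_\psi+\theta Q\lesssim\theta^{1/4}Q+E.
\]
Choose $\theta$ so that the coefficient of $[u]_B$ is at most $\eps$.
\end{proof}

The next lemma is the standard good-$\lambda$ argument. We include the proof because we do not know in advance that $u\in L^p_\sigma$.

\begin{lemma}\label{lem:good}
Let $1<p<\infty$ and $\sigma\in A_p$. There is $\eps>0$ with the following property. If $u\in L^1(bD)$ and $F\ge0$ satisfy
\[
\osc_Bu\le\eps Mu(x)+F(y)\qquad\text{for all balls $B$ and all $x,y\in B$,}
\]
then $\|u\|_{L^p_\sigma}\le C_\eps\big(\|F\|_{L^p_\sigma}+\|u\|_1\big)$.
\end{lemma}

\begin{proof}
For $\lambda>\lambda_0=C\|u\|_1$, the open set $\Omega_\lambda=\{Mu>\lambda\}$ is not all of $bD$. Let $E=\{Mu>K\lambda,\ F\le\eps\lambda\}$, where $K\ge2$ is a structural constant fixed below. Around each point of $E$ take the largest ball contained in $\Omega_\lambda$. Vitali's lemma selects disjoint balls $B_i=B(y_i,r_i)$ from these, such that fixed dilates $\kappa B_i$ cover $E$. Choose $x_i\notin\Omega_\lambda$ with $d(x_i,y_i)=r_i$. Let $B_i^*$ be a fixed dilate of $B_i$ which contains $x_i$ and every ball of radius at most $r_i$ that meets $\kappa B_i$. Then
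\[
|\avg{u}_{B_i^*}|\le\lambda,\qquad\osc_{B_i^*}u\le\eps Mu(x_i)+F(y_i)\le2\eps\lambda.
\]

A ball of radius greater than $r_i$ that meets $\kappa B_i$ has a fixed dilate containing $x_i$. The mean of $|u|$ over such a ball is therefore at most $K\lambda$, if $K$ is large. It follows that
\[
M\big((u-\avg{u}_{B_i^*})\one_{B_i^*}\big)>\lambda\qquad\text{on }E\cap\kappa B_i.
\]
By (C), $\mu(E\cap\kappa B_i)\lesssim\eps\mu(B_i^*)$, and so $\sigma(E\cap\kappa B_i)\lesssim\eps^\delta\sigma(B_i)$. Summing over $i$ gives
\[
\sigma(\Omega_{K\lambda})\le C\eps^\delta\sigma(\Omega_\lambda)+\sigma(\{F>\eps\lambda\})\qquad(\lambda>\lambda_0).
\]
The quantity $I(L)=\int_0^Lp\lambda^{p-1}\sigma(\Omega_\lambda)\,d\lambda$ is finite, and the last inequality gives
\[
K^{-p}I(L)\le K^{-p}I(KL)\le\sigma(bD)\lambda_0^p+C\eps^\delta I(L)+\eps^{-p}\|F\|_{L^p_\sigma}^p.
\]
Take $\eps$ with $C\eps^\delta\le K^{-p}/2$, absorb, and let $L\to\infty$.
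\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Call $q\in(1,2]$ \emph{admissible} if $\|\cS f\|_q\lesssim\|f\|_q$ for all $f\in L^2(bD)$. We claim that if $q$ is admissible, $p>q$ and $\sigma\in A_{p/q}$, then
\begin{equation}\label{eq:claim}
\|\cS f\|_{L^p_\sigma}\lesssim\|f\|_{L^p_\sigma}\qquad(f\in L^2(bD)).
\end{equation}

Put $u=\cS f$ and $M_qf=M(|f|^q)^{1/q}$. Let $B=B(\zeta,r)$ and $x,y\in B'=B(\zeta,r/2)$. Split $u=u_1+u_2$, where $u_1=\cS(f\one_B)$. H\"older's inequality and the admissibility of $q$ give
\[
\osc_{B'}u_1+[u_1]_B\lesssim\mu(B)^{-1/q}\|f\one_B\|_q\le M_qf(y),\qquad\|u_2\|_1\lesssim\|f\|_q\lesssim M_qf(y).
\]
Also $[u_2]_B\le Mu(x)+[u_1]_B$ and $[f]_B\le M_qf(y)$. Proposition \ref{prop:osc} applies to $u_2$, and yields
\[
\osc_{B'}u\le\eps Mu(x)+C_\eps M_qf(y)
\]
for any $\eps>0$. Moreover $\|u\|_1\lesssim\|f\|_q\lesssim\inf M_qf$. Since $A_{p/q}\subset A_p$, Lemma \ref{lem:good} gives $\|u\|_{L^p_\sigma}\lesssim\|M_qf\|_{L^p_\sigma}$. As $M$ is bounded on $L^{p/q}_\sigma$, this proves \eqref{eq:claim}.

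The exponent $2$ is admissible because $\cS$ is an orthogonal projection. So \eqref{eq:claim} with $\sigma=1$ shows that $\cS$ is bounded on $L^p$ for every $p>2$. By self-adjointness, every $q\in(1,2]$ is admissible. Finally, given $1<p<\infty$ and $\sigma\in A_p$, use (C) to choose $1<q<\min(p,2)$ with $\sigma\in A_{p/q}$. Then \eqref{eq:claim} holds, and bounded functions are dense in $L^p_\sigma$.
\end{proof}

\section{The Bergman Projection}\label{sec:B}

\subsection{Background and Setup}

We need the solid form of the Cauchy--Fantappi\`e formula; compare \cite[Proposition 3.1]{LS12}.

\begin{lemma}\label{lem:solid}
There is a continuous function $N$ on $\Dbar\times\Dbar$ such that
\[
u(z)=\int_D\frac{N(w,z)}{g_z(w,z)^{n+1}}\,u(w)\,dV(w)\qquad(u\in A^2(D),\ z\in D).
\]
\end{lemma}

\begin{proof}
Fix $z$, and write $G=G_z(\cdot,z)$ and $g=g_z(\cdot,z)$. By \eqref{eq:size}, $\re g\gtrsim|\rho(z)|$. So for small $t\ge0$ the form $\eta_t=G/(g-t)$ is $C^1$ on $\Dbar$. On the boundary of $D_t=\{\rho<-t\}$ we have $g-t=G\cdot(w-z)$. For small $t>0$, (A) and Stokes' theorem give
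\[
(2\pi i)^nu(z)=\int_{bD_t}u\,\eta_t\wedge(\dbar\eta_t)^{n-1}=\int_{D_t}u\,(\dbar\eta_t)^n.
\]
The second equality is justified by approximating $\eta_t$ in $C^1$ by smooth forms. Let $t\to0$, using dominated convergence. It remains to note that
\[
g^{n+1}(\dbar\eta_0)^n=g\,(\dbar G)^n-n\,\dbar g\wedge G\wedge(\dbar G)^{n-1}
\]
is continuous in $(w,z)\in\Dbar\times\Dbar$.
\end{proof}

Write $\Gamma=\Gamma_V$. Lemma \ref{lem:solid} and Proposition \ref{prop:interior} show that, for $f\in L^2(D)$, $u=\cB f$ and every $\eps>0$,
\begin{equation}\label{eq:bergpt}
|u|\le C\,\Gamma f+\eps\,\Gamma u+C_\eps\|u\|_1\qquad\text{on }D.
\end{equation}

\subsection{The Main Term}

The next result is well known on smooth domains \cite{BB,HWW}. We bound the maximal function by Lerner's argument \cite{Ler}, and $\Gamma$ by a continuous version of the domination by tent averages in \cite{PR}.

\begin{proposition}\label{prop:gamma}
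If $1<p<\infty$ and $\sigma\in B_p$, then $\Gamma$ is bounded on $L^p_\sigma(D)$.
\end{proposition}

\begin{proof}
Let $\cM f(z)$ be the supremum of $\avg{|f|}_T$ over tents $T\ni z$. Define $\cM_\sigma$ in the same way, with means taken with respect to $\sigma\,dV$. If $T^*$ is a fixed dilate of $T$, H\"older's inequality and the $B_p$ condition give
\[
V(T)^p\le\sigma(T)\,\sigma'(T^*)^{p-1}\lesssim V(T)^p\,\sigma(T)/\sigma(T^*).
\]
So $\sigma$ is doubling on tents. By Vitali's lemma and interpolation, $\cM_\sigma$ is bounded on $L^{p'}_\sigma$. Since $\sigma'\in B_{p'}$, likewise $\cM_{\sigma'}$ is bounded on $L^p_{\sigma'}$.

Put $k=\cM_{\sigma'}(f/\sigma')$. For every tent $T$,
\[
\avg{|f|}_T^{p-1}\le\avg{\sigma'}_T^{p-1}\inf_Tk^{p-1}\lesssim\frac1{\sigma(T)}\int_Tk^{p-1}\,dV.
\]
Thus $(\cM f)^{p-1}\lesssim\cM_\sigma(k^{p-1}/\sigma)$, and
\[
\int_D(\cM f)^p\sigma\,dV\lesssim\int_Dk^p\sigma'\,dV\lesssim\int_D|f|^p\sigma\,dV.
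\]
So $\cM$ is bounded on $L^p_\sigma$, and by symmetry on $L^{p'}_{\sigma'}$.

Now let $z,w\in D$ and $R=\Delta(z,w)$. A boundary point $z^*$ nearest to $z$ satisfies $d(z,z^*)\lesssim|\rho(z)|\le R$. Hence, for a fixed constant $L$, the tent $T(\zeta,r)$ contains $z$ and $w$ whenever $\zeta\in B(z^*,R)$ and $LR\le r\le2LR$. With $r_1=2L\max\Delta$, it follows that
\[
\frac1{\Delta(z,w)^{n+1}}\lesssim\int_0^{r_1}\!\!\int_{bD}\frac{\one_{T(\zeta,r)}(z)\,\one_{T(\zeta,r)}(w)}{V(T(\zeta,r))^2}\,d\mu(\zeta)\,dr.
\]
For a small fixed $\eta>0$, the map $(\zeta,r)\mapsto\zeta-\eta r\nu(\zeta)$ is injective on $bD\times(0,r_1)$, has Jacobian $\approx1$, and sends $(\zeta,r)$ into $T(\zeta,r)$. So for $h\ge0$,
\begin{align*}
\int_Dh\,\Gamma f\,dV&\lesssim\int_0^{r_1}\!\!\int_{bD}\avg{|f|}_{T(\zeta,r)}\avg{h}_{T(\zeta,r)}\,d\mu(\zeta)\,dr\\
&\lesssim\int_D\cM f\,\cM h\,dV\lesssim\|f\|_{L^p_\sigma}\|h\|_{L^{p'}_{\sigma'}}.
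\end{align*}
The proposition follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}
Let $f$ be bounded and $u=\cB f$. By Proposition \ref{prop:gamma}, we can fix $\eps$ so that $\eps\Gamma$ has norm at most $1/2$ on both $L^2$ and $L^p_\sigma$. Put $F=C\,\Gamma f+C_\eps\|u\|_1$. Iterating \eqref{eq:bergpt} gives
\[
|u|\le\sum_{j<k}(\eps\Gamma)^jF+(\eps\Gamma)^ku,
\]
and the last term tends to $0$ in $L^2$. Since $D$ is itself a tent, $\sigma$ is integrable, and so
\begin{equation}\label{eq:almost}
\|\cB f\|_{L^p_\sigma}\le2\|F\|_{L^p_\sigma}\lesssim\|f\|_{L^p_\sigma}+\|\cB f\|_1.
\end{equation}

To remove the last term, apply \eqref{eq:almost} with $p'$ and $\sigma'$ to a bounded function $h$. As $\|\cB h\|_1\lesssim\|h\|_2\lesssim\|h\|_\infty$, we get $\|\cB h\|_{L^{p'}_{\sigma'}}\lesssim\|h\|_\infty$. Therefore
\[
\left|\int_D\cB f\;\overline h\,dV\right|=\left|\int_Df\,\overline{\cB h}\,dV\right|\lesssim\|f\|_{L^p_\sigma}\|h\|_\infty,
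\]
that is, $\|\cB f\|_1\lesssim\|f\|_{L^p_\sigma}$. Insert this in \eqref{eq:almost}, and use the density of bounded functions in $L^p_\sigma$.
\end{proof}

\end{document}
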